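\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Id}{\mathrm{Id}}

\title[Disjointness of rescalings via nested towers]{Disjointness of rescalings of locally Hamiltonian flows\\ via nested towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berk and Ulcigrai proved that, for a typical minimal locally Hamiltonian flow with simple saddles in genus $g\ge2$, rational rescalings of different absolute values are disjoint in the sense of Furstenberg. We give a short proof, which yields \emph{spectral} disjointness and applies to all \emph{real} rescalings of different absolute values.

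We construct times $b_n$ along which the flow converges weakly to an average of its own time maps, while it mixes along $\kappa b_n$ for every $0<\kappa<1$. Both limits come from one estimate on Birkhoff sums, applied to two nested Rohlin towers. The estimate is deduced from the classical bound on deviations of ergodic averages, used for the \emph{horizontal} flow of a suspension.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the effect of a linear change of time on a smooth area-preserving surface flow. Its purpose is to give a simple proof of the recent disjointness theorem of Berk and Ulcigrai \cite{BU}, in a stronger form which is stated in \S~\ref{sec:main}.

\subsection{Disjointness of rescalings}
\subsubsection{Two notions of disjointness}
The \emph{$\kappa$-rescaling} of a probability-preserving flow $\varphi_\R=(\varphi_t)_{t\in\R}$ is the flow $\varphi^\kappa_\R:=(\varphi_{\kappa t})_{t\in\R}$. Two flows are \emph{disjoint in the sense of Furstenberg} \cite{Fu} if the product measure is their only joining. They are \emph{spectrally disjoint} if their maximal spectral types on the spaces $L^2_0$ of zero mean functions are mutually singular. The second property implies the first \cite{HP}, since a non-product joining defines a non-zero operator intertwining the two actions on $L^2_0$.

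\subsubsection{Earlier results for surface flows}
Kanigowski, Lema\'nczyk and Ulcigrai \cite{KLU} proved Furstenberg disjointness of rescalings for typical Arnold flows on the torus. Berk and Kanigowski \cite{BK} proved spectral disjointness of positive rational rescalings for special flows over typical rotations, under a roof with a symmetric logarithmic singularity.

In genus $g\geq2$, a typical minimal flow with simple saddles is weakly mixing and not mixing, by work of Ulcigrai \cite{Ul1,Ul2}. Its spectrum is singular by Fr\k{a}czek, Kanigowski and Ulcigrai \cite{FKU}, who extended a genus two result from \cite{CFKU}. For the same class, Furstenberg disjointness of rational rescalings was established in \cite{BU}, where spectral disjointness is left as a question.

\subsection{Main result and open questions}\label{sec:main}
As in \cite{BU}, we work within the class of minimal flows, and \emph{typical} refers to the Katok fundamental class (see \S~\ref{sec:locHam}).

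\begin{thm}[Disjointness of real rescalings]\label{thm:main}
Let $\varphi_\R$ be a typical minimal locally Hamiltonian flow with only simple saddles on a surface of genus $g\ge2$. For all $\kappa,\kappa'\in\R$ with $|\kappa|\neq|\kappa'|$, the flows $\varphi^\kappa_\R$ and $\varphi^{\kappa'}_\R$ are spectrally disjoint, and hence disjoint in the sense of Furstenberg.
\end{thm}

Theorem 1.1 of \cite{BU} is the last assertion for $\kappa,\kappa'\in\mathbb Q$. A flow and its inverse have the same spectral type, so the spectral statement cannot be extended to $\kappa'=-\kappa$. Our method does not decide whether these two flows are Furstenberg disjoint. It also says nothing about flows with saddle loops homologous to zero.

\subsection{Strategy of the proof}
We represent $\varphi_\R$ as a special flow over an interval exchange transformation (IET) $T$, under a roof $f$ with symmetric logarithmic singularities.

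\subsubsection{Two nested towers}
Suppose that a Rohlin tower for $T$ almost fills the space and almost closes up. A point with relative horizontal position $\theta\in(0,1)$ in the tower then comes back close to itself after a time of about $a+F(\theta)$, where $a$ is a constant. We call $F$ the \emph{profile}. For the towers that we use, it is strictly convex and grows at most logarithmically at $0$ and $1$.

We choose a tower in which each turn increases $\theta$ by almost exactly $1/n$, so that $n$ turns and one short excursion form a second, taller tower. Let $a_n$ and $b_n$ be the constants of the two towers. The profile of the tall tower gives the weak limit of $\varphi_{b_n}$. In time $\kappa b_n$, on the other hand, a point moves from position $\theta$ to position $\theta+\kappa$ in the short tower. The return times at these two positions differ by $F(\theta)-F(\theta+\kappa)$, and a short joining argument shows that this forces mixing along $\kappa b_n$.

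\subsubsection{Cancellations from the horizontal flow}
To bound the profile, one needs the floors of a tower to be evenly spread in $[0,1)$ at all scales. Read from left to right, these floors form an orbit of the horizontal flow on a translation surface suspending $T$. The required estimate therefore follows from the known power saving in the ergodic theorem for translation flows.

\subsubsection{Relation with earlier work}
Several ideas are borrowed. Weak limits given by averages of the flow, and the use of exponential tails, are due in this context to Fr\k{a}czek and Lema\'nczyk \cite{FL1,FL2}; see also \cite{BK}. Cancellations in Birkhoff sums of $f'$ over typical IETs were obtained in \cite{Ul2}, from deviation estimates proved through accelerations of Rauzy--Veech induction. They were combined with rigidity in \cite{FKU} by means of the product structure of the induction, which we use in the same way. That paper also separates two independently chosen flows by finding rigid times for one that are mixing times for the other, through ``resonant'' rigidity. Induced maps close to a rotation are used in \cite{BU}. Finally, our two towers are analogous to the flat and staircase stages in the rank-one flows of Danilenko and Ryzhikov \cite{DR}, and the mixing mechanism is related to that of staircase transformations \cite{Ad}.

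The simplification has two sources. The first is that one of our two limits is mixing. Thus we never compare two limit distributions, and we need neither the matchings of orbits nor the tail estimates of \cite{BU}. The second is the use of the horizontal flow, which replaces the bounds on trimmed sums that \cite{BU} imports from \cite{Ul2,FKU}. We use no result from \cite{BU,FKU,Ul1,Ul2}. Beyond general ergodic theory, we quote only the classical facts in \S~\ref{sec:surfaces}.

\subsection{Structure of the paper}
Section~\ref{sec:background} contains the special flow representation, the disjointness criterion and the quoted results. In Section~\ref{sec:towers} we define good towers and state that they exist. Their profiles are obtained in Section~\ref{sec:BS}, and the towers are constructed in Section~\ref{sec:construction}. Section~\ref{sec:final} concludes the proof.

\section{Background material and the disjointness criterion}\label{sec:background}
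We write $\T=\R/\Z$, $\{y\}$ for the fractional part of $y$, and $\|y\|$ for its distance to $\Z$.

\subsection{Locally Hamiltonian flows as special flows}
\subsubsection{Typical flows}\label{sec:locHam}
Let $M$ be a closed connected surface of genus $g\ge2$ with a smooth area form $\omega$, and let $\mu$ be the normalized area. A smooth closed $1$-form $\eta$ defines a \emph{locally Hamiltonian flow}, whose generator $X$ satisfies $\imath_X\omega=\eta$. We assume that the zero set $\Sigma$ of $\eta$ consists of simple (Morse) saddles, so that $\#\Sigma=2g-2$. We also assume that the flow is \emph{minimal}: each half-orbit either tends to a saddle or is dense.

Integrating $\eta$ over a basis of $H_1(M,\Sigma;\Z)\cong\Z^{4g-3}$ gives its period vector. A property is \emph{typical} if it holds whenever this vector lies outside a Lebesgue null set.

\subsubsection{Interval exchanges}
An IET $T=(\pi,\lambda)$ of $I=[0,1)$ translates the intervals $I_i=(\beta_{i-1},\beta_i)$ of lengths $\lambda_i$, where $0=\beta_0<\dots<\beta_d=1$, putting $I_i$ in place number $\pi(i)$. \emph{Almost every IET} means every irreducible $\pi$ and Lebesgue almost every $\lambda$. We write
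\[
S_rf:=\sum_{0\le j<r}f\circ T^j,\qquad \cO(x,r):=\{T^jx:0\le j<r\}.
\]
Our roofs are positive functions of the form
\begin{equation}\label{eq:roof}
f=f_0+f_1,\qquad f_0(x)=-\sum_{i=1}^{d-1}C_i\big(\log\{x-\beta_i\}+\log\{\beta_i-x\}\big),\qquad C_i>0,
\end{equation}
where $f_1$ is $C^1$ on each $I_i$ and $f_1'\in L^1(I)$. We set $\bar f:=\int_If$.

\subsubsection{Reduction to special flows}
The next lemma is standard (compare \cite{Ul2,CFKU}). We include a proof because the regularity of $f_1$ varies in the literature.

\begin{lemma}[Special representation]\label{lem:reduction}
Let $\mathcal G$ be a set containing almost every IET. A typical flow has a transversal arc $\gamma:[0,1]\to M$ whose first return map $T$ belongs to $\mathcal G$ and whose first return time $f$ has the form \eqref{eq:roof}. In the coordinates
\begin{equation}\label{eq:coord}
p=\varphi_s(\gamma(y)),\qquad y\in I,\quad 0\le s<f(y),
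\end{equation}
the measure $\mu$ is $dy\,ds/\bar f$.
\end{lemma}

\begin{proof}
We may assume that the periods are rationally independent. A saddle connection has zero period, so it would be a null-homologous loop and would separate $M$. Minimality excludes this, so all separatrices are dense.

On a transversal, choose the subarc between the first hits of two outgoing separatrices, and parametrize it proportionally to $\int\eta$. This gives the formula for $\mu$. The return map is an IET, irreducible by minimality, and $\beta_1,\dots,\beta_{d-1}$ are the last hits of the $4g-4$ incoming separatrices. Thus $d=4g-3$.

Prolong $\gamma(I_i)$ at both ends along these separatrices, to get a cycle $\zeta_i$ relative to $\Sigma$. A first return orbit starting in $I_j$, closed up along $\gamma$, has intersection number $\pm\delta_{ij}$ with $\zeta_i$. Hence the $\zeta_i$ form a basis of $H_1(M,\Sigma;\R)$. The vector $\lambda$ is proportional to $(\int_{\zeta_i}\eta)_i$, which is the image of the period vector under a non-singular integer matrix. There are countably many such matrices, so typically $T\in\mathcal G$.

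Near a saddle take Morse coordinates, in which $\eta=d(uv)$ and the area has a smooth density $V>0$. In the first quadrant, the orbit $uv=h$ crosses the box $|u|,|v|\le\epsilon$ in time
\[
\int_{\sqrt h}^{\epsilon}\big(V(u,h/u)+V(h/u,u)\big)\frac{du}{u}.
\]
The derivative in $h$ is
\[
-\frac{V(\sqrt h,\sqrt h)}{h}+\int_{\sqrt h}^\epsilon O(u^{-2})\,du=-\frac{V(0,0)}{h}+O(h^{-1/2}).
\]
The other quadrants give the same constant $V(0,0)$. For $x$ on either side of $\beta_i$, the level $|h|$ is proportional to $|x-\beta_i|$, and the rest of the return time is smooth up to $\beta_i$. Elsewhere on $[0,1]$ the return time is smooth. This proves \eqref{eq:roof}.
\end{proof}

\subsection{Weak limits and the disjointness criterion}\label{sec:criterion}
In this subsection $\varphi_\R$ is any continuous flow on a compact metric space $M$ with an ergodic invariant probability $\mu$, and $U_tu:=u\circ\varphi_t$.

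For two sequences of measurable maps from $M$ to a metric space, we write $X_n\approx Y_n$ if their distance tends to $0$ in measure. This relation survives precomposition with measure-preserving maps, which may depend on $n$. Uniform continuity of the flow on bounded time intervals gives
\begin{equation}\label{eq:uc}
X_n\approx Y_n,\quad s_n\approx s_n',\quad (s_n)\text{ tight}\qquad\Longrightarrow\qquad\varphi_{s_n}(X_n)\approx\varphi_{s_n'}(Y_n)
\end{equation}
for $M$-valued maps $X_n,Y_n$ and real-valued maps $s_n,s_n'$.

\subsubsection{Profiles}
A continuous function $F$ on $(0,1)$ is regarded as a function on $\T$ by setting $F(0)=0$.

\begin{defn}[Profile]\label{def:profile}
A sequence of times $(a_n)$ has \emph{profile} $F$ along measurable maps $\theta_n:M\to\T$ if:
\begin{itemize}
\item[(P1)] the law of $\theta_n$ tends to $\Leb$, and $\theta_n\circ\varphi_t\approx\theta_n$ for each fixed $t$;
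\item[(P2)] $\varphi_{a_n}(p)\approx\varphi_{-F(\theta_n(p))}(p)$.
\end{itemize}
\end{defn}

\begin{lemma}[Weak limit]\label{lem:limit}
If $(a_n)$ has profile $F$, then $U_{a_n}\to\int_0^1U_{-F(\theta)}\,d\theta$ weakly.
\end{lemma}

\begin{proof}
By (P1), any limit of the laws of $(p,\theta_n(p))$ is invariant under all $\varphi_t\times\Id$ and has marginals $\mu$ and $\Leb$. By ergodicity it equals $\mu\otimes\Leb$. For $u,v\in C(M)$, the function $u(\varphi_{-F(\theta)}p)\overline{v(p)}$ is bounded, and is continuous off the null set $\{\theta=0\}$. So (P2) gives
\[
\langle U_{a_n}u,v\rangle=\int u(\varphi_{-F(\theta_n(p))}p)\overline{v(p)}\,d\mu+o(1)\longrightarrow\int_0^1\langle U_{-F(\theta)}u,v\rangle\,d\theta.\qedhere
\]
\end{proof}

\subsubsection{Mixing from convexity}
The next lemma shows that times which rotate $\theta_n$ are mixing times.

\begin{lemma}[Mixing times]\label{lem:mixing}
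Let $(a_n)$ have a strictly convex profile $F$ along $(\theta_n)$. Suppose that
\[
\theta_n\circ\varphi_{a_n}\approx\theta_n\qquad\text{and}\qquad\theta_n\circ\varphi_{t_n}\approx\theta_n+\kappa
\]
for some times $t_n$ and some $0<\kappa<1$. Then $U_{t_n}\to0$ weakly on $L^2_0(\mu)$.
\end{lemma}

\begin{proof}
Let $\rho$ be a limit point of the laws of $\Phi_n(p):=(p,\varphi_{t_n}p,\theta_n(p))$. Its third marginal is $\Leb$, so we can disintegrate it into probabilities $\rho_\theta$ on $M\times M$. It is enough to show that $\rho_\theta=\mu\otimes\mu$ for almost every $\theta$.

By (P1), $\rho$ is invariant under each $\varphi_t\times\varphi_t\times\Id$. Hence almost every $\rho_\theta$ is invariant under all $\varphi_t\times\varphi_t$. Its marginals are invariant measures which average to $\mu$, so by ergodicity they equal $\mu$ for almost every $\theta$.

Now apply (P2) both at $p$ and at $\varphi_{t_n}p$. Together with the two assumptions and \eqref{eq:uc}, this gives
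\[
\Phi_n\circ\varphi_{a_n}\approx W\circ\Phi_n,\qquad\text{where}\quad W(p,p',\theta):=\big(\varphi_{-F(\theta)}p,\ \varphi_{-F(\theta+\kappa)}p',\ \theta\big).
\]
The left-hand side has the same law as $\Phi_n$, and $W$ is continuous off the $\rho$-null set $\{\theta=0\text{ or }-\kappa\}$. So $W$ preserves $\rho$. Composing with $\varphi_{F(\theta)}\times\varphi_{F(\theta)}$, we see that almost every $\rho_\theta$ is invariant under
\[
\Id\times\varphi_{s(\theta)},\qquad s(\theta):=F(\theta)-F(\theta+\kappa).
\]
By strict convexity, $s$ is strictly monotone on each of $(0,1-\kappa)$ and $(1-\kappa,1)$.

The map $\varphi_s$ is ergodic for all but countably many $s$. Indeed, for $s\ne0$, non-ergodicity requires one of the countably many non-zero eigenfrequencies of the flow to lie in $(2\pi/s)\Z$. Hence $\varphi_{s(\theta)}$ is ergodic for almost every $\theta$, and the mean ergodic theorem in the second coordinate gives $\rho_\theta=\mu\otimes\mu$.
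\end{proof}

\subsubsection{The criterion}
We now combine the two limits.

\begin{prop}[Spectral disjointness criterion]\label{prop:criterion}
Let $a_n,b_n>0$ with $a_n/b_n\to0$. Suppose that:
\begin{itemize}
\item[(a)] $(a_n)$ has a strictly convex profile along maps $\theta_n$;
\item[(b)] $(b_n)$ has, along some other maps, a profile $G$ with $\int_0^1e^{c|G|}<\infty$ for some $c>0$;
\item[(c)] $\theta_n\circ\varphi_{t_n}\approx\theta_n+\kappa$ whenever $t_n\ge0$ and $t_n/b_n\to\kappa\in[0,1)$.
\end{itemize}
Then $\varphi_\R^\kappa$ and $\varphi_\R^{\kappa'}$ are spectrally disjoint for all real $\kappa,\kappa'$ with $|\kappa|\ne|\kappa'|$.
\end{prop}

\begin{proof}
Let $\sigma$ be the maximal spectral type of $\varphi_\R$ on $L^2_0$. That of $\varphi^\kappa_\R$ is its image $\sigma^\kappa$ under $\xi\mapsto\kappa\xi$. After a dilation, it suffices to prove $\sigma\perp\sigma^\kappa$ for $|\kappa|<1$. For $\kappa=0$ this is ergodicity.

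Let $0<|\kappa|<1$. By (c), Lemma~\ref{lem:mixing} applies with $t_n=|\kappa|b_n$. Taking adjoints if $\kappa<0$, we get $U_{\kappa b_n}\to0$ weakly on $L_0^2$. Let $\nu$ be a finite measure which is absolutely continuous with respect to both $\sigma$ and $\sigma^\kappa$. Its restriction to any Borel set $E$ is a spectral measure for both flows. Using the limit just found for $\varphi^\kappa_\R$, and Lemma~\ref{lem:limit} for $\varphi_\R$, we obtain
\[
0=\lim_{n\to\infty}\int_Ee^{i\xi b_n}\,d\nu(\xi)=\int_E\Psi\,d\nu,\qquad\text{where}\quad\Psi(\xi):=\int_0^1e^{-i\xi G(\theta)}\,d\theta.
\]
The first equality shows that $\nu$ has no atoms, and the second that $\Psi=0$ $\nu$-almost everywhere. By (b), $\Psi$ is holomorphic on the strip $|\operatorname{Im}\xi|<c$. Since $\Psi(0)=1$, it has at most countably many zeros. Hence $\nu=0$.
\end{proof}

\subsection{Translation surfaces and Rauzy--Veech induction}\label{sec:surfaces}
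Here we collect the results that we quote. Expositions of the material in \S\S~\ref{sec:zip}--\ref{sec:RV} can be found in \cite{Vi,Yo}.

\subsubsection{Zippered rectangles}\label{sec:zip}
For irreducible $\pi$, let $\Theta_\pi$ be the open cone of $\tau\in\R^d$ such that $\sum_{i\le j}\tau_i>0>\sum_{\pi(i)\le j}\tau_i$ for $1\le j<d$. Put
\[
h_i:=\sum_{j<i}\tau_j-\sum_{\pi(j)<\pi(i)}\tau_j>0,\qquad |h|:=h_1+\dots+h_d.
\]
For $\lambda\in\R^d_+$, Veech's construction \cite{Ve} glues the rectangles $R_i=I_i\times(0,h_i)$ into a translation surface $S(\pi,\lambda,\tau)$ with period coordinates $\lambda+\mathrm i\tau$. The bases form a horizontal segment with no singularity in its interior, on which the vertical flow induces the IET $(\pi,\lambda)$. The gluings of the vertical sides, and the heights of the singularities on them, depend only on $(\pi,\tau)$.

\subsubsection{Rauzy--Veech induction}\label{sec:RV}
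For almost every $(\lambda,\tau)$, the induction produces triples $(\pi^{(k)},\lambda^{(k)},\tau^{(k)})$, $k\ge0$, which all describe the surface $S(\pi,\lambda,\tau)$. The $k$-th base is an initial subinterval $I^{(k)}$ of the original one, and $|I^{(k)}|\to0$. The IET $(\pi^{(k)},\lambda^{(k)})$, with intervals $I^{(k)}_i$, is the first return map of $T$ to $I^{(k)}$. The permutations $\pi^{(k)}$ stay in the \emph{Rauzy class} of $\pi$. We use the following facts.
\begin{itemize}
\item[(R1)] Each Rauzy class contains a \emph{standard} permutation $\pi_*$, that is, one with $\pi_*(1)=d$ and $\pi_*(d)=1$ \cite{Ra}.
\item[(R2)] On the triples of a Rauzy class, with $\lambda$ and $\tau$ each taken up to a positive factor, the induction is conservative and ergodic for the Lebesgue measure class \cite{Ve,Zo1}. So, given a set of positive measure, almost every triple visits it infinitely often.
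\item[(R3)] Almost every IET is ergodic \cite{Ma,Ve}.
\end{itemize}

\subsubsection{Deviation of ergodic averages}
Power savings for typical IETs and translation flows go back to Zorich \cite{Zo2} and Forni \cite{Fo}. We use the following form.

\begin{thm}[Athreya--Forni {\cite[Theorem 1.1]{AF}}]\label{thm:AF}
Let $S$ be a translation surface. For almost every direction there are $K>0$ and $0<\alpha<1/2$ with the following property. For every Lipschitz function $u$, and every segment $\Gamma$ of length $\ell$ in that direction with no singularity in its interior,
\begin{equation}\label{eq:AF}
\Big|\int_\Gamma u-\frac{\ell}{\operatorname{Area}(S)}\int_Su\Big|\le K\|u\|_{\mathrm{Lip}}\,(1+\ell)^{1-2\alpha}.
\end{equation}
\end{thm}

Here $\|u\|_{\mathrm{Lip}}$ is the sup norm plus the Lipschitz constant. In \cite{AF} the bound is given in terms of the weaker $H^1$ norm, for segments of non-singular leaves; other segments follow by continuity. (For tori the statement is classical.)

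Rotating the surface multiplies $\lambda+\mathrm i\tau$ by a unit complex number, which preserves Lebesgue measure. By Fubini, \eqref{eq:AF} therefore holds in the \emph{horizontal} direction of $S(\pi,\lambda,\tau)$ for almost every $(\lambda,\tau)$.

\section{Good Rohlin towers}\label{sec:towers}
We now describe the towers which will produce the times $a_n$ and $b_n$ of the criterion.

\subsection{Towers and discrepancy}
A \emph{tower} $\cT$ of height $q$ and width $w$ consists of pairwise disjoint open intervals $J,TJ,\dots,T^{q-1}J$ of length $w$, called \emph{floors}, each contained in some $I_i$. On $J$ we have $T^qx=x+\delta w$ for a constant $\delta$, the \emph{relative displacement}. The \emph{position} $\theta:I\to[0,1)\cong\T$ is defined by
\[
\theta(T^jx):=\frac{x-\inf J}{w}\quad(x\in J,\ 0\le j<q),\qquad\theta:=0\ \text{ off the tower}.
\]
Given an exponent $0<\alpha<1$, the \emph{discrepancy at scale $w$} of a finite set $Z\subset I$ is
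\[
D_w(Z):=\sup_{A}\frac{\big|\#(Z\cap A)-|A|\,\#Z\big|}{(1+|A|/w)^{1-\alpha}},
\]
where $A$ runs over the subintervals of $I$. It is subadditive under disjoint unions, and $D_{w'}\le D_w$ if $w'\le w$. For a tower and $0\le r\le q$, we put $D(r):=\sup_{x\in J}D_w(\cO(x,r))$.

\begin{defn}[Good towers]\label{def:good}
A sequence of towers $\cT_n$, with data $J_n,q_n,w_n,\delta_n,\theta_n,D_n$, is \emph{good} if for some fixed exponent $\alpha$:
\begin{itemize}
\item[(G1)] $w_n\to0$ and $q_nw_n\to1$;
\item[(G2)] the sequence $D_n(q_n)$ is bounded;
\item[(G3)] $\delta_n\big(1+\max_{r\le q_n}D_n(r)\big)\to0$.
\end{itemize}
\end{defn}

\subsection{Existence of nested good towers}
The following proposition is proved in Section~\ref{sec:construction}.

\begin{prop}[Nested good towers]\label{prop:towers}
Almost every IET has two good sequences $(\cT_n)$ and $(\cT_n')$, of heights $q_n$ and $Q_n$, such that $q_n/Q_n\to0$ and the positions $\theta_n$ in $\cT_n$ satisfy
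\begin{equation}\label{eq:rotation}
\max_{0\le N\le Q_n}\Big\|\theta_n(T^Ny)-\theta_n(y)-\frac N{Q_n}\Big\|\longrightarrow0\qquad\text{in measure on }I.
\end{equation}
\end{prop}

\section{Birkhoff sums and profiles}\label{sec:BS}
In this section $\varphi_\R$, $T$ and $f$ are as in Lemma~\ref{lem:reduction}, and $T$ is ergodic. Functions of $y\in I$ are viewed as functions on $M$ through \eqref{eq:coord}. Since $f$ is integrable, convergence in measure on $I$ implies convergence in measure on $M$.

\subsection{The derivative estimate}
This is the only place where the symmetry of the singularities is used.

\begin{lemma}[Cancellations]\label{lem:derivative}
Let $x$ be the point with position $\theta$ in the base of a tower. For $0\le r\le q$,
\[
w\,|S_rf_0'(x)|\le\Big(\frac{8D(r)}{\alpha}+\frac1\theta+\frac1{1-\theta}\Big)\sum_iC_i.
\]
\end{lemma}

\begin{proof}
Fix $i$. Put $y_j:=\{T^jx-\beta_i\}$ for $0\le j<r$, and $\mathcal N(y):=\#\{j:y_j\le y\}$. An arc of $\T$ consists of at most two subintervals of $I$, so
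\begin{equation}\label{eq:count}
|\mathcal N(y)-ry|\le4D(r)\,(y/w)^{1-\alpha}\qquad\text{for }w\le y\le1.
\end{equation}
The floors are disjoint and do not contain $\beta_i$. Hence all $y_j$ are at least $\theta w$, and at most one is smaller than $w$. Moreover
\[
\sum_j\frac1{\max(y_j,w)}=r+\int_w^1\frac{\mathcal N(y)}{y^2}\,dy.
\]
Inserting \eqref{eq:count}, we get
\[
\Big|\sum_j\frac1{\{T^jx-\beta_i\}}-r-r\log\frac1w\Big|\le\frac1w\Big(\frac{4D(r)}\alpha+\frac1\theta\Big).
\]
The same estimate holds for $\sum_j1/\{\beta_i-T^jx\}$, with $1-\theta$ in place of $\theta$. The contribution of $\beta_i$ to $S_rf_0'(x)$ is $C_i$ times the difference of these two sums, in which the main terms cancel.
\end{proof}

\subsection{Profiles of good towers}
We now pass to the limit along a good sequence.

\begin{prop}[Good towers have convex profiles]\label{prop:profile}
Let $(\cT_n)$ be good, and let $a_n$ be the value of $S_{q_n}f$ at the midpoint of $J_n$. Along a subsequence, $(a_n)$ has a strictly convex profile $F$ along $(\theta_n)$, with $\int_0^1e^{c|F|}<\infty$ for some $c>0$, and $a_n/q_n\to\bar f$.
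\end{prop}

\begin{proof}
\emph{Step 1: property (P1).} The floors are short and almost fill $I$. Hence, for $0\le\theta<\theta'\le1$,
\begin{equation}\label{eq:equi}
\int_{\{\theta<\theta_n<\theta'\}}\psi\longrightarrow(\theta'-\theta)\int_I\psi
\end{equation}
for uniformly continuous $\psi$, and by density for all $\psi\in L^1(I)$. Taking $\psi=f$ shows that the law of $\theta_n$ under $\mu$ tends to $\Leb$. For fixed $N\geq0$ we have $\theta_n\circ T^N=\theta_n$ outside a set of measure at most $1-q_nw_n+Nw_n$, which tends to $0$. An orbit crosses $\gamma$ finitely many times in a fixed time, so (P1) follows.

\smallskip
\emph{Step 2: Birkhoff sums on the base.} Let $x_n(\theta)\in J_n$ be the point with position $\theta$, and set
\[
F_{n,j}(\theta):=S_{q_n}f_j(x_n(\theta))-S_{q_n}f_j(x_n(1/2)),\qquad j=0,1.
\]
By Lemma~\ref{lem:derivative} and (G2), $|F_{n,0}'(\theta)|\le K/(\theta(1-\theta))$ with $K$ independent of $n$.

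By (G1) and (G2) we can fix $m\geq 1$ such that $mq_nw_n>4D_n(q_n)m^{1-\alpha}$ for all large $n$. By \eqref{eq:count}, each orbit $\cO(x,q_n)$ with $x\in J_n$ then has a point $z$ with $\{z-\beta_1\}\le mw_n$. All terms of $f_0''$ are positive, so $F_{n,0}''\ge C_1/m^2$. By Arzel\`a--Ascoli, a subsequence of $(F_{n,0})$ converges locally uniformly on $(0,1)$. The limit is strictly convex, and its absolute value is at most $K|\log(\theta/(1-\theta))|$.

Next, $F_{n,1}(\theta')-F_{n,1}(\theta)$ is the integral of $f_1'\in L^1$ over $\{\theta<\theta_n<\theta'\}$, a set of measure at most $\theta'-\theta$. So the $F_{n,1}$ are equicontinuous, and by \eqref{eq:equi} they converge uniformly to an affine function. Altogether, along the subsequence,
\begin{equation}\label{eq:base}
S_{q_n}f(x_n(\theta))-a_n\longrightarrow F(\theta)\qquad\text{locally uniformly on }(0,1),
\end{equation}
where $F$ is strictly convex and $e^{|F|/(2K)}$ is integrable.

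\smallskip
\emph{Step 3: the other floors.} Fix $\epsilon>0$ and let $n$ be so large that $|\delta_n|<\epsilon/2$. Let $y=T^rx$, where $0\le r<q_n$ and $x=x_n(\theta)$ with $\theta\in[\epsilon,1-\epsilon]$. Then $x':=T^{q_n}x=x_n(\theta+\delta_n)$ lies in $J_n$, and
\[
T^{q_n}y=y+\delta_nw_n,\qquad S_{q_n}f(y)-S_{q_n}f(x)=S_rf(x')-S_rf(x).
\]
By Lemma~\ref{lem:derivative}, $f_0$ contributes $O\big(|\delta_n|(D_n(r)+1/\epsilon)\big)$ to the last difference. The contribution of $f_1$ is at most the integral of $|f_1'|$ over a set of measure at most $|\delta_n|$. By (G3), both tend to $0$ uniformly in $y$. Since $\epsilon$ is arbitrary, \eqref{eq:base} and (G1) give
\begin{equation}\label{eq:inmeasure}
T^{q_n}y-y\to0\qquad\text{and}\qquad S_{q_n}f-a_n-F\circ\theta_n\to0\qquad\text{in measure}.
\end{equation}

\smallskip
\emph{Step 4: property (P2).} For $p=\varphi_s(\gamma(y))$, the first limit in \eqref{eq:inmeasure} gives
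\[
\varphi_{S_{q_n}f(y)}(p)=\varphi_s(\gamma(T^{q_n}y))\approx p.
\]
The sequence $F\circ\theta_n$ is tight by Step 1. So the second limit and \eqref{eq:uc} give (P2). Finally, $S_{q_n}f-a_n$ is tight, $q_n\to\infty$, and $S_{q_n}f/q_n\to\bar f$ almost everywhere. Hence $a_n/q_n\to\bar f$.
\end{proof}

\section{Construction of nested good towers}\label{sec:construction}
We now prove Proposition~\ref{prop:towers}. Fix a Rauzy class and, by (R1), a standard permutation $\pi_*$ in it. We first control discrepancy by a condition on $\tau$ alone. We are then free to choose the shape of the towers by a condition on $\lambda$.

\subsection{Horizontal itineraries}
Consider a horizontal segment of $S(\pi_*,\lambda,\tau)$, with no singularity in its interior, made of $N$ full crossings of rectangles. Its \emph{itinerary} is the list $(i_1,y_1),\dots,(i_N,y_N)$, where the $j$-th crossing is that of $R_{i_j}$ at height $y_j\in(0,h_{i_j})$. By \S~\ref{sec:zip}, \emph{the set of itineraries depends on $\tau$ but not on $\lambda$}. For an interval $Y\subset(0,h_i)$, let $N(i,Y)$ be the number of $j$ with $i_j=i$ and $y_j\in Y$.

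\begin{lemma}[Equidistribution of itineraries]\label{lem:itinerary}
There are constants $K,c>0$, $0<\alpha<1$ and a dilation-invariant set $\Theta_*\subset\Theta_{\pi_*}$ of positive measure with the following property. For $\tau\in\Theta_*$ we have $\min_ih_i\ge c|h|$, and every itinerary satisfies, for all $i$ and $Y$,
\begin{equation}\label{eq:itinerary}
\Big|N(i,Y)-\frac{|Y|}{|h|}N\Big|\le KN^{1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Both conditions are invariant under dilations of $\tau$. By countable additivity, it suffices to prove \eqref{eq:itinerary} for almost every $\tau$, with constants depending on $\tau$. By Fubini, for almost every $\tau$ we can fix one $\lambda$ for which \eqref{eq:AF} holds in the horizontal direction. Rescale $\lambda$ so that the area $\sum\lambda_ih_i$ is $1$. On this surface, the itinerary belongs to a segment $\Gamma$ whose length $\ell=\sum_j\lambda_{i_j}$ is comparable to $N$.

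Fix a smooth function $\chi\ge0$ with integral $1$ and compact support in $I_i$. Define
\[
u(x,y):=\chi(x)\min\big(1,N^\alpha\operatorname{dist}(y,\R\setminus Y)\big)\quad\text{on }R_i,
\]
and $u:=0$ elsewhere. Then $\|u\|_{\mathrm{Lip}}=O(N^\alpha)$ and $\int_Su\ge|Y|-2N^{-\alpha}$. By \eqref{eq:AF},
\[
N(i,Y)\ge\int_\Gamma u\ge\ell|Y|-O(N^{1-\alpha}).
\]
For the opposite bound, partition $\bigsqcup_j\{j\}\times(0,h_j)$ into at most $d+2$ intervals $(j,Y')$, one of which is $(i,Y)$. Then
\[
\sum_{(j,Y')}\lambda_j\big(N(j,Y')-\ell|Y'|\big)=\ell-\ell=0.
\]
Each term is at least $-O(N^{1-\alpha})$, so $N(j,Y')=\ell|Y'|+O(N^{1-\alpha})$ for every term. Adding these relations gives $N=\ell|h|+O(N^{1-\alpha})$, and \eqref{eq:itinerary} follows.
\end{proof}

From now on $\alpha$ is this exponent, and implied constants depend only on $d,K,c,\alpha$.

\subsection{Discrepancy in Rauzy--Veech towers}
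At time $k$ of the induction, let $w_i$ be the length of $I^{(k)}_i$ and $r_i$ its return time to $I^{(k)}$. The \emph{Rauzy--Veech towers} have floors $T^jI^{(k)}_i$, $0\le j<r_i$, which we call floors of \emph{type} $i$. These floors partition $I$, up to finitely many points.

\begin{lemma}[Uniform discrepancy]\label{lem:discrepancy}
There is a constant $B$ such that, whenever $\pi^{(k)}=\pi_*$ and $\tau^{(k)}\in\Theta_*$, we have $r_i\le Br_j$ for all $i,j$, and, with $w:=\max_iw_i$,
\[
D_w(\cO(x,r))\le B\qquad\text{for all }1\le i\le d,\quad x\in I_i^{(k)},\quad0\le r\le r_i.
\]
\end{lemma}

\begin{proof}
View $I$ as a horizontal segment in $S(\pi_*,\lambda^{(k)},\tau^{(k)})$, whose rectangles we denote by $R_i$ and heights by $h_i$. For $1\le j<r_i$, the floor $T^jI_i^{(k)}$ is a full crossing of $R_i$, at a height which increases with $j$. These floors fill $I\setminus I^{(k)}$, so from left to right they form an itinerary. Those of type $i$ with $j<r$ are the crossings of $R_i$ whose height lies in a certain interval $Y$. The set $Z:=\cO(x,r)$ has one point in each of them, and at most one further point, in the base.

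Let $A\subset I$ be an interval containing exactly $N$ floors. They are consecutive, at most $d$ of them are bases, and $A$ meets at most two other floors. Put $E:=(1+N)^{1-\alpha}$. By \eqref{eq:itinerary}, the number $N_j$ of floors of type $j$ in $A$ and the number of points of $Z$ in $A$ satisfy
\begin{equation}\label{eq:floors}
N_j=\frac{h_j}{|h|}N+O(E),\qquad\#(Z\cap A)=\frac{|Y|}{|h|}N+O(E).
\end{equation}
For $A=I$, the first relation gives $r_j\ge cN-O(E)$ with $N=\sum_i r_i$. Since also $r_j\ge1$, we get $\sum_ir_i=O(r_j)$, which is the first claim.

For general $A$, put $\bar w:=\sum_jw_jh_j/|h|\in[cw,w]$. Then
\[
|A|=\sum_jw_jN_j+O(w)=\bar w\,\big(N+O(E)\big).
\]
Hence $N=O(1+|A|/w)$, and the second relation in \eqref{eq:floors} becomes
\[
\#(Z\cap A)=\varrho\,|A|+O\big((1+|A|/w)^{1-\alpha}\big),\qquad\varrho:=\frac{|Y|}{|h|\,\bar w}.
\]
Subtract $|A|$ times the same relation for $I$. Since $|A|(1+1/w)^{1-\alpha}\le(1+|A|/w)^{1-\alpha}$, this gives $D_w(Z)=O(1)$.
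\end{proof}

\subsection{Proof of existence of nested good towers}
We choose times at which the induced map is very close to the rotation by $1/(n+1)$ of a turn.

\begin{proof}[Proof of Proposition~\ref{prop:towers}]
\emph{Step 1: the induction times.} For $n\ge2$, put $\epsilon:=n^{-2}$. Let $\Lambda_n$ be the non-empty open cone of length vectors $(w_1,\dots,w_d)$ such that
\begin{equation}\label{eq:lengths}
nv<w_1<(n+\epsilon)v,\qquad e<\epsilon v,\qquad\text{where}\quad e:=w_2+\dots+w_{d-1},\quad v:=e+w_d.
\end{equation}
Each set $\{\pi_*\}\times\Lambda_n\times\Theta_*$ has positive measure. By (R2) and Fubini, almost every IET in the Rauzy class has a suspension which visits each of these sets infinitely often. For every $n$, choose a visit to the $n$-th set at a time $k\ge n$. We omit the dependence of $k,w_i,r_i,e,v$ on $n$. Note that $w_1=\max_iw_i\to0$, and that the constant $B$ of Lemma~\ref{lem:discrepancy} does not depend on $n$.

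Since $\pi_*$ is standard, the induced map is
\[
x\mapsto x+v\ \text{ on }I_1^{(k)}=(0,w_1),\qquad x\mapsto x-w_1-e\ \text{ on }I_d^{(k)}=(w_1+e,w_1+v).
\]

\smallskip
\emph{Step 2: the short tower.} Let $\cT_n$ be the tower over $I_1^{(k)}$, of height $q_n:=r_1$. The other Rauzy--Veech towers have total measure at most $Bvr_1\le B/n$, which gives (G1). The relative displacement is $v/w_1<1/n$, so Lemma~\ref{lem:discrepancy} gives (G2) and (G3).

\smallskip
\emph{Step 3: the tall tower.} Let $J':=(2\epsilon v,v)$. By \eqref{eq:lengths}, the disjoint intervals $J'+iv$ lie in $I_1^{(k)}$ for $0\le i<n$, and $J'+nv$ lies in $I_d^{(k)}$. So $J'$ is the base of a tower $\cT_n'$ of height
\[
Q_n:=nr_1+r_d,
\]
which passes $n$ times through $\cT_n$ and once through the tower over $I_d^{(k)}$. In particular $q_n/Q_n\le1/n$. The measure of $\cT_n'$ is at least $(1-2\epsilon)nvr_1$. This tends to $1$, because $nv/w_1\to1$ and $w_1r_1\to1$. Thus (G1) holds.

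On $J'$, the map $T^{Q_n}$ is the translation by $nv-w_1-e\in(-2\epsilon v,0)$. So the relative displacement is at most $4/n^2$ in absolute value. Each $\cO(x,r)$ with $x\in J'$ and $r\le Q_n$ is a disjoint union of at most $n+1$ of the sets in Lemma~\ref{lem:discrepancy}. Its discrepancy at scale $|J'|\le w_1$ is therefore at most $(n+1)B$. This proves (G3).

\smallskip
\emph{Step 4: full orbits in the tall tower.} To prove (G2), let $Z:=\cO(x,Q_n)$ with $x\in J'$, and consider the signed measure
\[
\nu(A):=\#(Z\cap A)-|A|/v.
\]
A floor of type $1$ has length between $nv$ and $(n+1)v$, and contains exactly $n$ points of $Z$, in a progression of step $v$. The other floors have length at most $v$. They contain one point of $Z$ if their type is $d$, and none otherwise. Hence $\nu=O(1)$ on every subinterval of a floor, and $\nu$ takes a single value $\nu_i=O(1)$ on all floors of type $i$.

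Put $E:=(1+|A|/w_1)^{1-\alpha}$. By Lemma~\ref{lem:discrepancy} with $r=r_i$, an interval $A$ contains $r_i|A|+O(E)$ floors of type $i$. Therefore
\[
\nu(A)=|A|\sum_i\nu_ir_i+O(E)=|A|\,\nu(I)+O(E).
\]
Since $\nu(A)-|A|\nu(I)=\#(Z\cap A)-|A|\,\#Z$, we get $D_{|J'|}(Z)\le D_{w_1}(Z)=O(1)$. So $(\cT_n')$ is good.

\smallskip
\emph{Step 5: rotation of the position.} Let $x\in J'$. If $j=ir_1+r$ with $0\le i<n$ and $0\le r<r_1$, then, using $r_d\le Br_1$,
\[
\theta_n(T^jx)=\frac{x+iv}{w_1}=\frac in+O(1/n)=\frac j{Q_n}+O(1/n).
\]
If $nr_1\le j<Q_n$, then $\theta_n(T^jx)=0$ and $j/Q_n=1-O(1/n)$. Hence $\|\theta_n(T^jx)-j/Q_n\|=O(1/n)$ for $0\le j<Q_n$. If also $T^{Q_n}x\in J'$, this extends to $0\le j<2Q_n$. So the maximum in \eqref{eq:rotation} is $O(1/n)$ at all points $y=T^jx$ with $x\in J'\cap T^{-Q_n}J'$ and $0\le j<Q_n$. By Step 3, the measure of this set of points tends to $1$.
\end{proof}

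\section{Final arguments}\label{sec:final}
It remains to check the assumptions of the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} and (R3), a typical flow is a special flow, under a roof of the form \eqref{eq:roof}, over an ergodic IET which satisfies Proposition~\ref{prop:towers}. In particular the flow is ergodic.

Apply Proposition~\ref{prop:profile} to $(\cT_n)$ and then to $(\cT_n')$, passing to a common subsequence. We obtain positive times $a_n\sim\bar fq_n$ and $b_n\sim\bar fQ_n$ which satisfy (a) and (b) of Proposition~\ref{prop:criterion}, with $a_n/b_n\to0$.

To check (c), let $t_n\ge0$ with $t_n/b_n\to\kappa\in[0,1)$. For $p=\varphi_s(\gamma(y))$, the point $\varphi_tp$ lies over $T^{N(p,t)}y$, where $N=N(p,t)$ is defined by $S_Nf(y)\le s+t<S_{N+1}f(y)$. By the ergodic theorem, $N(p,t)/t\to1/\bar f$ as $t\to\infty$, for almost every $p$. Since $Q_n\to\infty$, it follows that $N(p,t_n)/Q_n\to\kappa<1$ almost everywhere. Now \eqref{eq:rotation} gives $\theta_n\circ\varphi_{t_n}\approx\theta_n+\kappa$, which is (c).

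By Proposition~\ref{prop:criterion}, any two real rescalings of different absolute values are spectrally disjoint. They are therefore disjoint in the sense of Furstenberg.
\end{proof}

\end{document}
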